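# Hyperchaos in the higher-dimensional Lozi map: Physical measure and simple Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized Lozi map $x_n=1-a|x_{n-k}|-(1-\nu)x_{n-d}$ of Bilal and Ramaswamy in an explicit parameter region that is the same for all delays $k<d$. At every point of this region, almost all orbits in an invariant cube are described by a single mixing measure with exactly $k$ positive Lyapunov exponents. Every exponent, positive or negative, has multiplicity exactly $\gcd(k,d)$. For coprime delays, an arbitrarily weak linear feedback therefore splits the spectrum completely.

**Keywords:** Piecewise linear map, Hyperchaos, Lyapunov spectrum.

## I. INTRODUCTION

Chaotic attractors with one unstable direction are understood in some depth, and piecewise linear maps have supplied many of the cases where complete proofs are possible. The planar Lozi map [1] has a strange attractor for an explicit set of parameters [2], and its Sinai–Ruelle–Bowen (SRB) measure was constructed in [3, 4]. Much less has been proved about hyperchaotic attractors, which have several positive Lyapunov exponents.

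Bilal and Ramaswamy [5] extended the Lozi map to $d$ dimensions, with a nonlinear feedback at delay $k<d$ and a linear feedback of strength $1-\nu$ at delay $d$. They showed that a common factor of $k$ and $d$ forces a degeneracy of the exponents. From computed spectra and a heuristic argument, they concluded that at most $k$ exponents are positive, and that the $k$-fold degeneracy present at $\nu=1$ is lifted for $\nu\ne1$.

Rigorous work on related maps has concentrated on the existence of attractors and invariant measures. Glendinning [6] treated piecewise linear maps with an iterate that expands in all directions. Ghosh and Simpson [7] treated one unstable direction, under conditions that tighten with the dimension. General theories of piecewise hyperbolic attractors [8, 9] rest on hypotheses about the singularities. Closest to our setting, Zhang [10] obtained SRB measures for Lozi-like maps with two unstable directions in three dimensions, and noted that the method extends to higher dimensions. These works do not address multiplicities of exponents.

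Criteria for distinct exponents are known for random matrix products [11, 12], for cocycles over Markov maps [13] and smooth nonuniformly hyperbolic maps [14, 15], and under a qualitative independence of past and future [16]. The Lozi map is not smooth and comes with no Markov partition. We know of no earlier proof of a simple spectrum for a Lozi-type attractor with several unstable directions.

Our aim is to determine the number and the multiplicities of the exponents of typical orbits, for all delays and at every parameter of an explicit region. Section II states the result and examines the fixed point. The physical measure is constructed in Section III, and the exponents are separated in Section IV. A discussion follows in Section V.

## II. THE GENERALIZED LOZI MAP

Put $b=1-\nu$, $\beta=|b|$ and $m=d-k$, where $1\le k<d$. The map of [5] is

$$x_{n+k}=1-a|x_n|-b\,x_{n-m}.\tag{1}$$

We write the state as $X_n=(y,u)$, with $y=(x_{n-m},\dots,x_{n-1})$ and $u=(x_n,\dots,x_{n+k-1})$. For $b\neq0$, Eq. (1) defines a homeomorphism $F$ of $\mathbb R^d$. On the half-space $su_1\ge0$, $s=\pm$, it agrees with an affine map $F_s$ with linear part $A_s$.

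The *itinerary* of an orbit is the sequence of signs $s_n$ of $x_n$. For a word $w=s_0\dots s_{n-1}$, let $F_w=F_{s_{n-1}}\circ\dots\circ F_{s_0}$, with linear part $A_w$. We use maximum norms, and constants $C$ depend only on $a,b,k,d$.

### A. The parameter region and $q$-degeneracy

Throughout, $a>0$, $b\ne0$, and

$$a(a-\beta)>2(1+\beta),\qquad a+2\beta\le2.\tag{2}$$

This region accumulates on the whole segment $\sqrt2\le a\le2$ of the line $\nu=1$. At $\nu=1.1$, a value used in [5] to illustrate the lifting of the degeneracy, it contains $1.54\le a\le1.8$. Let $M=1/(1-\beta)$ and $Q=[-M,M]^d$.

**Theorem.** *Assume (2) and let $q=\gcd(k,d)$. Then $F(Q)\subset Q$, and the following hold.*

*(i) There is a mixing SRB measure $\mu$ such that $\frac1N\sum_{n<N}\delta_{F^nX}\to\mu$ for Lebesgue almost every $X\in Q$.*

*(ii) For Lebesgue almost every $X\in Q$, the Lyapunov exponents $\chi_1\ge\dots\ge\chi_d$ exist and equal those of $\mu$. Exactly $k$ are positive, and*

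$$a-\beta\le e^{k\chi_i}\le a+\beta\quad(i\le k),\qquad \frac{\beta}{a+1}\le e^{m\chi_i}\le\frac{\beta}{a-1}\quad(i>k).$$

*(iii) Every exponent has multiplicity exactly $q$. In particular, $\chi_1>\chi_2>\dots>\chi_d$ when $k$ and $d$ are coprime.*

As observed in [5], the $q$ subsequences $(x_{qj+i})_j$ evolve independently under the base map with delays $(k/q,d/q)$. Thus $F^q$ is a product of $q$ copies of that map, and it suffices to prove (iii) for $q=1$.

We first record that

$$\sqrt2<a<2,\qquad 2a\beta<a-1.\tag{3}$$

The bounds on $a$ are immediate. If $a>1.62$, then $2a\beta\le a(2-a)<a-1$. If $a\le1.62$, then $\beta<(a^2-2)/(a+2)<(a-1)/(2a)$, because the convex function $2a^3-a^2-5a+2$ is negative at $\sqrt2$ and at $1.62$.

Define $\gamma=1/(a-\beta)$ and $h=1-\beta M$. By (3),

$$\gamma<1,\qquad 1+\beta\gamma=a\gamma,\qquad 1+\beta M=M<ah,\qquad h>\tfrac12 .\tag{4}$$

If $X_n\in Q$, then $-M\le1-(a+\beta)M\le x_{n+k}\le1+\beta M=M$. Hence $F(Q)\subset Q$.

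### B. Hyperbolicity

For prescribed signs, consider

$$x_{n+k}+as_nx_n+bx_{n-m}=1.\tag{5}$$

Since $a>1+\beta$, solving for $x_n$ defines a contraction of $\ell^\infty(\mathbb Z)$. So each two-sided sign sequence has a unique bounded solution. This solution is an orbit of (1) if $s_nx_n\ge0$ for all $n$. Put $\lambda=((1+\beta)/a)^{1/d}<1$.

**Lemma 1.** *Let $v$ solve the homogeneous form of (5) for $0\le n<N$. If $|v_j|\le B_-$ for $-m\le j<0$ and $|v_j|\le B_+$ for $N\le j<N+k$, then*

$$|v_n|\le\phi_n:=\max(B_-\lambda^n,B_+\lambda^{N-n}),\qquad -m\le n<N+k.$$

*Proof.* We may assume $B_\pm>0$. If $R=\max|v_n|/\phi_n$ exceeds 1, it is attained at some $0\le n<N$. There $|v_n|\le a^{-1}(1+\beta)\lambda^{1-d}R\phi_n=\lambda R\phi_n$, a contradiction. ∎

A *leaf* is a plane $y=\Lambda u+y^0$ with $\|\Lambda\|\le\gamma$. The distance between two leaves is $\|\Lambda-\tilde\Lambda\|+\|y^0-\tilde y^0\|$.

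Let $(\dot y,\dot u)$ be tangent to a leaf, and let primes denote images under $A_s$. Then $a|\dot u_1|\le|\dot u'_k|+\beta\gamma\|\dot u\|$. Since $a-\beta\gamma>1$, this excludes $|\dot u_1|>\|\dot u'\|$. Using (4), we get

$$\|\dot u\|\le\|\dot u'\|,\qquad|\dot u_1|\le\gamma\|\dot u'\|.\tag{6}$$

Therefore $F_s$ maps leaves onto leaves. Its Jacobian in the coordinate $u$ is $|as+b\Lambda_{11}|\in[a-\beta,a+\beta]$. By (5) and (6), $k$ steps multiply $\|\dot u\|$ by a factor between $a-\beta$ and $a+\beta$.

Next, for any future signs and any $\dot y$, the contraction argument gives a unique homogeneous solution $v$ that is bounded in forward time. Its size $S=\sup_{n\ge0}|v_n|$ satisfies

$$aS\le S+\beta\max(S,\|\dot y\|),\qquad\beta\|\dot y\|\le(a+1)S .$$

On this $m$-dimensional space, $m$ steps therefore multiply $\|\dot y\|$ by a factor between $\beta/(a+1)$ and $\beta/(a-1)$. The bounds in (ii) thus hold for every invariant measure on sign sequences.

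To compare two leaves $L,\tilde L$ along a word $w$ of length $n$, define $H_w:L\to\tilde L$ by requiring that $F_wX$ and $F_wH_wX$ have the same coordinate $u$.

**Lemma 2.** *There is $C_1$ with the following property. If $\operatorname{dist}(L,\tilde L)\le\delta$ and $X\in L\cap Q$, the solutions of (5) with signs $w$ that start at $X$ and $H_wX$ satisfy*

$$|x_j-\tilde x_j|\le C_1\delta\lambda^j,\qquad -m\le j<n+k.$$

*The slopes of $F_wL$ and $F_w\tilde L$ differ by at most $C_1\delta\lambda^n$, and the Jacobian of $H_w$ lies between $e^{-C_1\delta}$ and $e^{C_1\delta}$.*

*Proof.* Apply Lemma 1 to $v=\tilde x-x$, with $B_+=0$ and $B_-=\|\tilde y-y\|$. It gives $\|\tilde u-u\|\le B_-$ at time 0. The equations of the leaves then give $B_-\le\gamma B_-+M\delta$, which proves the first claim.

The same argument for tangent vectors, normalized by $\|\dot u\|=1$ at time $n$, bounds the difference of slopes. Applying this bound to each prefix of $w$ controls the product of the factors $|as+b\Lambda_{11}|$. ∎

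### C. The fixed point: A homoclinic orbit

The fixed point $X_+$ has all coordinates equal to $x_+=1/(1+a+b)\in(0,\frac12)$. By Lemma 2, there is an $F_+$-invariant leaf $L_*$ through $X_+$, and

$$\operatorname{dist}(F_+^nL,L_*)\le C\lambda^n\quad\text{for every leaf $L$ that meets $Q$.}\tag{7}$$

Let $\bar x$ be the bounded solution of (5) with $s_0=-$ and all other signs $+$. By Lemma 1, $\bar x_n\to x_+$ as $|n|\to\infty$. By (7), its states at times $n\le0$ lie on $L_*$.

**Lemma 3.** *We have $\kappa:=\inf_n s_n\bar x_n>0$. Thus $\bar x$ is an orbit of (1).*

*Proof.* Fix $a$ and move $b$ from 0 to its given value. The inequalities (2) persist, and $\kappa$ varies continuously. At $b=0$ we have $\bar x_{-ik}=x_+(1-2(-a)^{-i})$ for $i\ge0$, and all other terms equal $x_+$. So $\kappa>0$ there, because $a^2>2$.

Suppose that $\kappa=0$ at some $b$. Then $\bar x$ is an orbit in $Q$, and $\bar x_n=0$ for some $n$. It follows that $\bar x_{n+k}\ge h$ and $\bar x_{n+2k}\le M-ah<0$. Hence $n=-2k$ and $\bar x_0<0$.

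By uniqueness of bounded solutions,

$$\bar x_n=x_++2\bar x_0G_n,\qquad G_n=\frac1{2\pi}\int_0^{2\pi}\frac{a z^n\,d\varphi}{a+z^k+bz^{-m}},\quad z=e^{i\varphi}.$$

Subtracting the cases $n=0$ and $n=-2k$ gives $G_0-G_{-2k}=\frac12$. We show that this is impossible. Expand

$$G_0-G_{-2k}=\sum_{j\ge0}T_j,\qquad T_j=\frac{a(-b)^j}{2\pi}\int_0^{2\pi}\frac{z^{-mj}(1-z^{-2k})}{(a+z^k)^{j+1}}\,d\varphi .$$

The first term is $T_0=1-a^{-2}$.

The term $T_1$ vanishes unless $m=ik$ for an integer $i\ge1$. In that case $|T_1|=\beta\,[\psi(i+1)-\psi(i+3)]$ with $\psi(t)=ta^{-t}$, the bracket being positive since $a^2>2$. As $-\psi'\le e^{-2}$, we have $|T_1|<0.28\beta$.

For the remaining terms, the substitution $r=|a+z^k|$ and (3) give

$$\sum_{j\ge2}|T_j|\le\frac{2\beta^2}{\pi}\int_{a-1}^{a+1}\frac{dr}{r(r-\beta)}\le\frac{2\beta^2}{\pi(a-1-\beta)}<\frac{2\beta}{\pi(2a-1)}<0.35\beta .$$

Finally, $\frac12-a^{-2}\ge0.66\beta$. For $a\le5/3$ this follows from $a^2-2>(a+2)\beta$, and for $a\ge5/3$ it follows from $\beta\le1/6$. Therefore $G_0-G_{-2k}>\frac12$. ∎

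## III. HIGH DIMENSIONAL DYNAMICS

A *cell* $D$ is a compact convex subset of $Q$ that lies in a leaf and has nonempty interior in it. Its *base* $U$ is its projection to the coordinate $u$. Write $\mathrm{vol}_D$ for normalized volume on $D$, and $P_D$ for the resulting law of the future itinerary $(s_0,s_1,\dots)$.

If $P_D[w]>0$, the points of $D$ that follow $w$ are mapped by $F_w$ onto a cell $D_w$. For $X$ uniform on $D$, put $D_n=D_{s_0\dots s_{n-1}}$. Given the first $n$ signs, $F^nX$ is uniform on $D_n$.

### A. Growth of unstable cells

We use a Lasota–Yorke estimate in the spirit of [4, 10, 17], with a weight that makes the condition on the parameters independent of the delays.

The first inequality in (2) allows us to choose $\omega_1$ with

$$\gamma<\omega_1<a/2-\beta\gamma .\tag{8}$$

Let $\omega(t)=\omega_1$ for $t\ge\frac14$, and $\omega(t)=1$ otherwise. Put

$$\vartheta=\max\{\gamma/\omega_1,\;2(\omega_1+\beta\gamma)/a\}<1,\qquad\zeta=\vartheta^{1/k}.$$

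Let $S_i=|\partial_i\mathbf 1_U|$. This is surface measure on $\partial U$, weighted by the modulus of the $i$th component of the unit normal. Define

$$Z(D)=\frac1{|U|}\sum_{i=1}^k\zeta^{-i}\int\omega(u_i)\,dS_i .$$

**Lemma 4.** $\sum_{s=\pm}P_D[s]\,Z(D_s)\le\zeta Z(D)+4$.

*Proof.* On the part of $U$ with sign $s$, the change of variables $u\mapsto u'$ is affine, and

$$\partial'_j=\partial_{j+1}+\alpha_j\partial_1\quad(j<k),\qquad\partial'_k=\alpha_k\partial_1 .$$

With $t=|\Lambda_{11}|$, we have $|\alpha_k|\le1/(a-\beta t)$ and $\sum_{j<k}|\alpha_j|\le\beta(\gamma-t)/(a-\beta t)$. Consequently

$$\Theta:=\sum_j|\alpha_j|\,\omega(u'_j)\le\frac{\omega(u_k')+\beta(\gamma-t)}{a-\beta t}\le\frac{\omega(u'_k)+\beta\gamma}{a}.$$

Thus $\Theta\le\gamma\le\vartheta\,\omega(u_1)$ everywhere. If $|u_1|\le\frac18$, then $u'_k\ge h-a/8>\frac14$, so there $\Theta\le\vartheta/2$ and $\omega(u_1)=1$.

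Let $S_i^s$ be the boundary measures of the two parts of $U$. Cutting along $u_1=0$ leaves $\sum_sS_i^s=S_i$ for $i\ge2$. To $S_1$ it adds two copies of the section, whose area we call $S_0$.

Take a chord of $U$ that is parallel to the first axis and crosses the section. On each side, it either ends within distance $\frac18$ or has length at least $\frac18$. Hence

$$2S_0\le S_1\{|u_1|\le\tfrac18\}+8|U|,$$

and so

$$\sum_s\int\Theta\,dS_1^s\le\vartheta\int\omega(u_1)\,dS_1+4\vartheta|U|.$$

The constant Jacobians cancel when we divide by volumes. We obtain

$$\sum_sP_D[s]Z(D_s)\le\frac1{|U|}\Big[\sum_{i\ge2}\zeta^{1-i}\!\int\omega(u_i)\,dS_i+\zeta^{-k}\sum_s\int\Theta\,dS_1^s\Big]\le\zeta Z(D)+4,$$

since $\zeta^{-k}\vartheta=1$. ∎

The inradius of a convex body is at least its volume divided by its surface area. So the base of $D$ contains a cube of side $1/(CZ(D))$. Also, the proportion of $U$ in $\{|u_1|\le\varepsilon\}$ is at most $\varepsilon S_1(\mathbb R^k)/|U|$. Iterating Lemma 4, we get for all $n\ge0$

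$$\mathbb E\,Z(D_n)\le Z(D)+C,\qquad\mathrm{vol}_D\{|x_n|\le\varepsilon\}\le C\varepsilon\,(Z(D)+1).\tag{9}$$

### B. Return to the fixed point

Fix $0<\rho<\kappa/4$ such that $U_*=[x_+-\rho,x_++\rho]^k$ lies in $[0,h]^k$. Let $D_*$ be the cell in $L_*$ with base $U_*$. Let $\mathcal A$ be the family of cells with base $U_*$ whose leaves are within distance $\delta$ of $L_*$.

**Lemma 5.** *If $\delta$ is small, there is a nonzero measure $\eta$ on future itineraries such that $P_D\ge\eta$ for all $D\in\mathcal A$.*

*Proof.* Let $\Gamma$ be the set of points of $D_*$ such that $u$ is farther than $C_1\delta$ from $\partial U_*$ and $|x_j|>C_1\delta\lambda^j$ for all $j\ge0$. By (9), $\mathrm{vol}_{D_*}(\Gamma)\ge1-C\delta>0$.

By Lemma 2, $H_w$ sends the points of $\Gamma$ that follow $w$ to points of $D$ that follow $w$. Its Jacobian is at least $\frac12$. Define $\eta$ as the image of $\frac12\mathrm{vol}_{D_*}|_\Gamma$ under the itinerary map. Then $P_D\ge\eta$ on all cylinders, and hence on all Borel sets. ∎

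Fix such a $\delta$, with $C_1\delta<\rho/2$.

**Lemma 6.** *For each $R$ there is $N$ such that every cell $D$ with $Z(D)\le R$ has a word $w$ of length $N$ for which $D_w$ contains a cell of $\mathcal A$.*

*Proof.* Suppose that a base contains a box $I_1\times\dots\times I_k$ with sides at most $r'$. Let $I=s[t_1,t_2]\subset I_1$, where $0\le t_1<t_2$. On the box, $|y_1|\le M$ and $y_1$ varies by at most $\gamma r'$.

Let $J^+$ be the minimum of $u'_k$ on the face $|u_1|=t_1$ of $I\times I_2\times\dots\times I_k$, and let $J^-$ be its maximum on the face $|u_1|=t_2$. Then

$$J^+-J^-\ge a|I|-\beta\gamma r',\qquad J^+\ge h-at_1,\qquad J^-\le M-at_2.\tag{10}$$

If $J^-<J^+$, the intermediate value theorem shows that the next base contains $I_2\times\dots\times I_k\times J$, where $J=[J^-,J^+]$.

We proceed in rounds of $k$ steps, so that each side is replaced once per round. At scale $r$ we allow three types of side:

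- Type A: an interval of length $r$.
- Type B: an interval of length $\omega_1r$ contained in $[0,\infty)$.
- Type C: the interval $[0,h]$, provided $h\le r$.

Each round raises the scale to $r'=(1+\varepsilon)r$. By (4) and (8), we can fix $\varepsilon>0$ such that

$$a\omega_1r-\beta\gamma r'\ge r',\qquad ar/2-\beta\gamma r'\ge\omega_1r'.$$

There are three cases.

1. The side has type B, or has type A without 0 in its interior. Use the whole side. Then $|J|\ge r'$, and we trim $J$ to type A.
2. The side has type A with 0 in its interior. Use the longer part, so that $t_1=0$. Then $|J|\ge\omega_1r'$ and $J^+\ge h$. If $J^-\ge0$, trim $J$ to type B. Otherwise $J\supset[0,h]$, and we trim to type C if $h\le r'$ and to type B if $h>r'$.
3. The side has type C. Use the whole side, with sign $+$. By (4) and (10), $J\supset[0,h]$, so type C persists.

Start from a cube of side $1/(CR)$. All sides lie in $[-M,M]$, so they all have type C once $\omega_1r>2M$. From then on, use only the sign $+$. The base continues to contain $[0,h]^k\supset U_*$, and by (7) the leaf comes within $\delta$ of $L_*$. The number of steps depends only on $R$. ∎

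For an integer $\ell$, let $\mathcal W$ be the set of finite concatenations of the three words

$$+^{2\ell},\qquad+^{2\ell+1},\qquad+^{\ell}-+^{\ell}.$$

**Lemma 7.** *If $\ell$ is large, then $D_w$ contains a cell of $\mathcal A$ for every $D\in\mathcal A$ and $w\in\mathcal W$.*

*Proof.* It suffices to treat the three words. Each is followed by a reference orbit that starts on $L_*$, namely the fixed point or the orbit of Lemma 3 from time $-\ell$. Its terms have modulus at least $\kappa$. For large $\ell$, its initial and final coordinates $u$ are within $\rho/4$ of the centre of $U_*$.

Given $u\in U_*$, take $X\in L_*$ such that $F_wX$ has coordinate $u$. By (6), the corresponding solution of (5) stays within $2\rho$ of the reference orbit. For large $\ell$ it starts within $\rho/4$ of that orbit, so $X\in D_*$.

Now apply $H_w$ from $L_*$ to the leaf of $D$. By Lemma 2, this changes the terms with $j\geq0$ by less than $\rho/2$. Thus $H_wX\in D$, and it follows $w$ because $2\rho+\rho/2<\kappa$. So the base of $D_w$ contains $U_*$. Its leaf is within $\delta$ of $L_*$ by (7). ∎

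### C. Hyperchaos

We now prove (i) and (ii). A set $Y$ of future itineraries is a *tail set* if, for each $n$, it has the form $\{(s_n,s_{n+1},\dots)\in Y_n\}$.

**Lemma 8.** *For a measurable tail set $Y$, either $P_D(Y)=0$ for all cells or $P_D(Y)=1$ for all cells.*

*Proof.* Otherwise there are cells $D,\tilde D$ with $P_D(Y)>0$ and $P_{\tilde D}(Y^c)>0$. By martingale convergence, $P_{D_n}(Y_n)\to\mathbf 1_Y$ almost surely, and similarly for $\tilde D$.

Together with (9), this gives an $R$ with the following property. For every $\varepsilon>0$ and all large $n$, there are two cells with $Z\le R$ that give $Y_n$ probability greater than $1-\varepsilon$ and less than $\varepsilon$, respectively.

By Lemmas 5 and 6, the itinerary laws of both cells, shifted by $N$ steps, dominate $c\eta$. Here $c=|U_*|(2M)^{-k}(a+\beta)^{-N}$. Thus $c\eta(Y_{n+N}^c)<\varepsilon$ and $c\eta(Y_{n+N})<\varepsilon$. This is impossible for small $\varepsilon$. ∎

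To construct $\mu$, start from any cell. Record with $D_n$ its past signs, padded on the left by $+$. Cells whose bases contain a cube of a given size form a compact set in the Hausdorff metric. By (9), the time averages of the laws of these pairs are therefore tight. Let $\pi$ be a limit point, a probability on pairs $(p,D)$ of an infinite past and a cell.

The map $D\mapsto\mathrm{vol}_D$ is weakly continuous and $F$ is continuous, so

$$\mu=\int\mathrm{vol}_D\,d\pi$$

is $F$-invariant. It gives no mass to $\{u_1=0\}$, so almost every orbit has a well-defined two-sided itinerary.

The closed conditions $F^{-j}D\subset Q\cap\{p_{-j}u_1\ge0\}$, $j\ge1$, pass to the limit. By Lemma 1, $\pi$-almost every cell thus contracts exponentially in backward time. So $\mu$ is a mixture of volumes on pieces of unstable manifolds, and is an SRB measure. The law of its itinerary is the shift-invariant measure

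$$\hat\mu=\int\delta_p\otimes P_D\,d\pi(p,D).\tag{11}$$

By Lemma 8, $\hat\mu$ has a trivial future tail, and is therefore mixing. A bounded orbit is determined by its itinerary, so $\mu$ is mixing too.

Let $Y$ be the set of futures with two properties:

- A bounded solution of (5) with these future signs equidistributes to $\mu$.
- The growth rates of the singular values of $A_{s_{n-1}}\cdots A_{s_0}$ are the exponents of $\hat\mu$.

By Lemma 1 and the invertibility of $A_\pm$, this is a tail set. It has full measure by the theorems of Birkhoff and Oseledets. Lemma 8 gives $P_D(Y)=1$ for every cell, including the cells $\{y\}\times[-M,M]^k$. Fubini's theorem and the bounds of Section II B now give (i) and (ii).

## IV. LIFTING OF THE DEGENERACY

Assume from now on that $q=1$. As in [11–13, 16], the strategy is to show that a repeated exponent imposes an algebraic constraint on the matrices. Lemmas 5–7 take the place of a Markov structure: they let us insert every word of $\mathcal W$ between one fixed past and one fixed future.

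### A. The group generated by the Jacobians

Groups generated by two companion matrices were studied by Beukers and Heckman [18]. Our case follows from a theorem of McLaughlin [19]: an irreducible subgroup of $SL_d(\mathbb R)$ generated by full one-parameter groups of transvections is $SL_d(\mathbb R)$ or the symplectic group of a nondegenerate alternating form.

**Lemma 9.** *The Zariski closure $\mathbf G$ of $\{A_w:w\in\mathcal W\}$ in $GL_d(\mathbb R)$ contains $SL_d(\mathbb R)$.*

*Proof.* The Zariski closure of a semigroup of invertible matrices is a group. Hence $\mathbf G$ contains $A_+$ and $A_-$.

Identify $\mathbb R^d$ with the two-sided solutions of $v_{n+k}+av_n+bv_{n-m}=0$, so that $A_+$ is the shift. Let $\xi$ be the solution with

$$\xi_{-m}=-1/b,\qquad\xi_j=0\quad(-m<j<k),\qquad\xi_k=1,$$

and put $\xi^t_j=\xi_{j-t}$. The vectors $\xi^0,\dots,\xi^{d-1}$ form a basis, since their values at $k,\dots,k+d-1$ form a triangular matrix with unit diagonal.

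Direct substitution gives $A_+^{-1}A_-v=v+2av_0\xi$. Taking powers, Zariski closure, and conjugates by $A_+$, we find that $\mathbf G$ contains all the transvections

$$v\mapsto v+\tau v_t\,\xi^t,\qquad\tau\in\mathbb R,\ t\in\mathbb Z.\tag{12}$$

A nonzero subspace invariant under these maps contains some $\xi^t$. It then contains $\xi^{t+k}$ and $\xi^{t-m}$, since $\xi_k$ and $\xi_{-m}$ are nonzero. The steps $+k$ and $-m$ reach every integer because $q=1$. So the group generated by (12) is irreducible.

Suppose that it preserves a symplectic form $\Omega$. Then $v\mapsto v_t$ is a nonzero multiple of $\Omega(\xi^t,\cdot)$, and hence $\xi_j=0$ exactly when $\xi_{-j}=0$. This forces $k=m$, so $d=2$, where the symplectic group is $SL_2(\mathbb R)$. In every case McLaughlin's theorem gives the claim. ∎

### B. Simplicity of the spectrum

We use Ledrappier's invariance principle [20]; see also [21].

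> Let $T$ be an invertible measure-preserving map of a standard probability space. Let $\mathcal F$ be a $\sigma$-algebra with $T^{-1}\mathcal F\subset\mathcal F$ whose iterates generate. Let $B$ be an $\mathcal F$-measurable $GL_r(\mathbb R)$-valued function, with $B^{\pm1}$ bounded, whose Lyapunov exponents are all equal. Then any probability that is invariant under the projective skew product and projects to the base measure has conditional measures on the fibres that are $\mathcal F$-measurable, modulo null sets.

The next fact goes back to Furstenberg [22].

**Lemma 10.** *Let $\tau$ be a probability on $\mathbb P^{r-1}(\mathbb R)$, $r\ge2$. Some nonzero homogeneous polynomial on $r\times r$ matrices vanishes at every invertible $g$ with $g_*\tau=\tau$.*

*Proof.* Suppose first that $\tau$ charges a proper subspace. Among the charged subspaces of least dimension, finitely many have maximal mass, and $g$ permutes them. Take a nonzero vector $v$ in one of them, and nonzero linear forms $\phi_i$ vanishing on each of them. Then $\prod_i\phi_i(gv)=0$.

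Otherwise the stabilizer is compact modulo scalars, since a singular limit of normalized elements would carry $\tau$ into a proper subspace. It therefore preserves an inner product up to scale. Then $\langle ge_1,ge_2\rangle=0$ for a fixed orthogonal pair $e_1,e_2$. ∎

*Proof of (iii).* Suppose that an exponent $\chi$ of $\hat\mu$ has multiplicity $r\ge2$. Write an itinerary as $(p,f)$, past and future. Group its Oseledets splitting as $E^>\oplus E\oplus E^<$, according to whether the exponents are greater than, equal to, or less than $\chi$.

The spaces $V_0^-=E^>$ and $V^-=E^>\oplus E$ are determined by backward growth rates, so they depend only on $p$. Similarly, $V_0^+=E^<$ and $V^+=E\oplus E^<$ depend only on $f$.

Choose a probability on the projective bundle of $E$ that projects to $\hat\mu$ and is invariant under the cocycle. One exists by averaging, since the fibres are compact. Transport its conditional measures through the natural isomorphisms $E\to V^\pm/V_0^\pm$, obtaining measures $\tau^\pm$.

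The cocycle induced on $V^+/V_0^+$ is bounded with bounded inverse. In measurable orthonormal frames it depends only on the future. All its exponents equal $\chi$, because angles between Oseledets spaces are subexponential along orbits. By the invariance principle, $\tau^+=\tau^+(f)$. The same argument for the inverse shift gives $\tau^-=\tau^-(p)$.

Let $\mathcal G$ be a shift-invariant set of full $\hat\mu$-measure on which all these identities and the equivariance hold. Call a pair $(p,D)$ *typical* if $(p,f)\in\mathcal G$ for $P_D$-almost every $f$. Typical pairs exist by (11). If $(p,D)$ is typical and $D'\subset D_w$ is a cell, then $(pw,D')$ is typical.

By Lemma 6, there is a typical pair $(p,D)$ with $D\in\mathcal A$. By Lemmas 7 and 5, for each $w\in\mathcal W$ we then have $(pw,f)\in\mathcal G$ for $\eta$-almost every $f$. The set $\mathcal W$ is countable and $\eta\neq0$. So there is a single future $f$ such that

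$$(pw,f)\in\mathcal G\quad\text{and}\quad(p,wf)\in\mathcal G\qquad\text{for all }w\in\mathcal W.\tag{13}$$

Write matrices $g$ in $3\times3$ block form, with blocks of sizes $\dim E^>$, $r$ and $\dim E^<$. In the source, use a basis whose first group of vectors spans $V_0^-(p)$ and whose first two groups span $V^-(p)$. In the target, use a basis whose last group spans $V_0^+(f)$ and whose last two groups span $V^+(f)$. These bases do not depend on $w$.

Let $g=A_w$. By (13), $g$ carries the splitting at $(p,wf)$ to the splitting at $(pw,f)$. In particular, $gV_0^-(p)$ is complementary to $V^+(f)$, so $g_{11}$ is invertible.

A vector $(v_1,v_2,0)$ in $E$ at $(p,wf)$ satisfies $g_{11}v_1+g_{12}v_2=0$. Hence $g$ induces the map

$$\Sigma(g)=g_{22}-g_{21}g_{11}^{-1}g_{12}$$

from $V^-(p)/V_0^-(p)$ to $V^+(f)/V_0^+(f)$. If $E^>=0$, read $\Sigma(g)=g_{22}$ and $\det g_{11}=1$. By equivariance,

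$$\Sigma(A_w)_*\,\tau^-(p)=\tau^+(f)\qquad\text{for all }w\in\mathcal W.$$

Thus all the matrices $\Sigma(A_w)$ lie in one coset of the stabilizer of $\tau^-(p)$. By Lemma 10, a nonzero homogeneous polynomial $\Phi$ vanishes on all of them. The function

$$g\longmapsto\Phi\big(\det(g_{11})\,\Sigma(g)\big)$$

is a homogeneous polynomial in $g$. Block diagonal matrices show that it is not identically zero. It vanishes at every $A_w$, and so on $SL_d(\mathbb R)$ by Lemma 9. By homogeneity it vanishes on the open set $\{\det g>0\}$, a contradiction.

Hence all exponents are simple when $q=1$. With the reduction in Section II A, this proves (iii). ∎

## V. DISCUSSION AND SUMMARY

We have determined the structure of the Lyapunov spectrum of the generalized Lozi map throughout the region (2), for all delays and with no exceptional parameters. Almost every orbit in the invariant cube has the same statistics and exactly $k$ positive exponents. The degeneracy caused by a common factor of the delays is the only one. At $\nu=1$ the $k$ positive exponents all equal $k^{-1}\ln a$. For coprime delays they are all distinct at every point of (2), however small $|1-\nu|$ is.

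The bound of $k$ positive exponents proposed in [5] does not hold for all orbits at all parameters. Take $k=1$, $d=4$, $a=1$ and $\nu=\frac12$. The characteristic polynomial of $X_+$ is $z^4+z^3+\frac12$, which has no real roots. The squared moduli $r_1\ge r_2$ of its two conjugate pairs satisfy $r_1r_2=\frac12$, and their sum $t$ satisfies $t^3-2t=\frac12$. Thus $t>\frac32$ and $r_1>1$, so this fixed point has two positive exponents.

Whether a physical measure can have more than $k$ positive exponents outside (2) is not settled here. Our argument also gives no lower bound on the gaps $\chi_i-\chi_{i+1}$, and it does not cover the smooth approximations considered in [5]. The size of the gaps as $\nu\to1$ or $d\to\infty$ is a natural next question.
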